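\documentclass[11pt,fleqn]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\title{The Wong-Zhao functions, a weighted inequality\\ and a Riemann-Hilbert problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf{Abstract.}}
Let $\beta\in(0,1)$ and
$K(t)=\frac1\pi\exp\left(-t^\beta\sin\frac{\pi\beta}2\right)\sin\left(t^\beta\cos\frac{\pi\beta}2\right)$.
Wong and Zhao [{\it Proc.\;Amer.\;Math.\;Soc.}, 2016] proved that each of the two equations
\begin{equation*}
f(x)=1\pm\int_0^\infty\frac{K(t)f(t)\,dt}{t+x}
\end{equation*}
has exactly one solution with $f-1\in L_2[0,\infty)$, and that this solution is bounded and continuous on $[0,\infty)$.
We deduce their theorem from one elementary inequality for the weight $\min\{N,x^{-1/2}\}$.
The solutions are obtained as uniformly convergent Neumann series, for all $\beta$ at once, and they are unique among all functions for which the integral converges absolutely.
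The resulting solution of the model Riemann-Hilbert problem of Kriecherbauer and McLaughlin is also verified.

\section{Introduction}\label{sec:intro}

Polynomials orthogonal with respect to the Freud weight $\exp(-\kappa|x|^\beta)$ were analyzed by Kriecherbauer and McLaughlin \cite{KM}. For $0<\beta<1$, their description of the polynomial of degree $n$ near the origin involves the following Riemann-Hilbert (RH) problem for a $2\times2$ matrix $L$:
\begin{align}
& L \text{ is analytic in } \mathbb{C}\setminus\mathbb{R},\label{rh-analytic}\\
& L_+(s)=L_-(s)\begin{pmatrix}1&-\eta(s)\\ \eta(-s)&1\end{pmatrix},\quad s\in\mathbb{R}\setminus\{0\},\label{rh-jump}\\
& L(s)=O(\ln|s|)\quad\text{as } s\to0,\label{rh-origin}\\
& L(s)\to I\quad\text{as } s\to\infty.\label{rh-infty}
\end{align}
Here $L_\pm$ are continuous boundary values from above and below, $\eta(s)=0$ for $s<0$, and $\eta(s)=-2\pi i(-1)^nK(s)$ for $s\ge0$, with
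\begin{equation}\label{K}
K(t)=\frac1\pi\exp\left(-t^\beta\sin\frac{\pi\beta}2\right)\sin\left(t^\beta\cos\frac{\pi\beta}2\right).
\end{equation}
The same matrix determines the limiting kernel of the Freud random matrix ensemble at the origin; see Claeys, Krasovsky and Minakov \cite{CKM}.

The problem was shown in \cite{KM} to be uniquely solvable in the Wiener class. Wong and Zhao \cite{WZ} then expressed $L$ through two special functions $u_\beta$ and $v_\beta$, each defined by a scalar integral equation; see also their survey \cite{WZ-survey}. Their main result \cite[Theorems 2 and 3]{WZ} is that these functions exist, are unique in $1+L_2[0,\infty)$, and are bounded and continuous on $[0,\infty)$. The proof has two stages. Solvability in $L_2$ comes from the Fredholm alternative, for which they establish compactness, continue the solutions analytically, estimate them at the origin, and prove a vanishing lemma for an auxiliary RH problem. Boundedness then comes from a bootstrap argument, in three cases, with about $1/(2\beta)$ steps. They also observe that the integral operator is a contraction in the supremum norm when $\beta>0.4158\ldots$, by means of the bound $1/(t+x)\le1/t$. We know of no later proof for the whole range of $\beta$.

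Equations of the same shape occur in the spectral theory of fractional processes. There Chigansky and Kleptsyna \cite{CK,CK-survey}, developing a method that goes back to Ukai \cite{Ukai}, solve them by contraction in $L_2$. This idea, which rests on Hilbert's inequality, could replace the first stage above, but it would leave the second to be done. For a related parametrix, Dea\~no, Kuijlaars and Rom\'an \cite{DKR} use a small norm argument in $L_2\cap L_\infty$.

The aim of this note is to replace both stages by a single inequality, Lemma \ref{lem:weight}. It joins two known estimates. One is the bound $1/(t+x)\le 1/t$ just mentioned. The other uses the test function $x^{-1/2}$, as in the classical proof of Hilbert's inequality that is now called Schur's test; see \cite[Ch.\;IX]{HLP}. Our observation is that the test function can be cut off at a large height $N$ with no loss in the constant. The weight is then bounded, so the Neumann series converges uniformly, and existence, boundedness and continuity are obtained together. Uniqueness is the same inequality with the order of integration reversed.

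In Section \ref{sec:equations} we state the equations and their relation to $L$. Section \ref{sec:main} contains the whole proof of the main theorem, and uses only a geometric series, dominated convergence and Tonelli's theorem. The RH problem is treated in Section \ref{sec:rh}. No result of the papers cited above is assumed.

\section{The integral equations and the model problem}\label{sec:equations}

Fix $\beta\in(0,1)$. The equations of Wong and Zhao are
\begin{equation}\label{eq}
f=1+\lambda Tf,\qquad (Tf)(x)=\int_0^\infty\frac{K(t)f(t)\,dt}{t+x},\qquad \lambda=\pm1.
\end{equation}
The function $\pi|K(t)|$ is continuous and less than $1$ on $[0,\infty)$. It is $O(t^\beta)$ at the origin, and decays faster than any power at infinity. Hence
\begin{equation}\label{qM}
q:=\pi\max_{t\ge0}|K(t)|\in(0,1),\qquad M:=\int_0^\infty|K(t)|\left(1+\frac1t\right)dt<\infty.
\end{equation}

By a {\it solution} of \eqref{eq} we mean a measurable function $f$ that satisfies \eqref{eq} for almost every $x>0$ and has
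\begin{equation}\label{admissible}
\int_0^\infty\frac{|K(t)f(t)|}{t+1}\,dt<\infty.
\end{equation}
This condition says only that the integral $(Tf)(x)$ converges absolutely for one, and hence for every, $x>0$. Since $K\in L_1\cap L_2$, it holds whenever $f$ is bounded or $f-1\in L_2[0,\infty)$.

Theorem \ref{thm:main} below provides bounded continuous solutions, denoted by $u_\beta$ for $\lambda=1$ and by $v_\beta$ for $\lambda=-1$. The right-hand side of \eqref{eq} extends them analytically to $\mathbb{C}\setminus(-\infty,0]$. Following \cite{WZ}, put
\begin{equation*}
L_\beta=\tfrac12(u_\beta+v_\beta),\qquad U_\beta=\tfrac12(u_\beta-v_\beta),\qquad \sigma=(-1)^n.
\end{equation*}
In Section \ref{sec:rh} we recover their formula for $L$; cf.\ \cite[Theorem 1 and Remark 1]{WZ}.

\begin{thm}\label{thm:rh}
The matrix
\begin{equation}\label{L}
L(s)=\begin{pmatrix}L_\beta(s)&\sigma U_\beta(-s)\\ \sigma U_\beta(s)&L_\beta(-s)\end{pmatrix},\qquad s\in\mathbb{C}\setminus\mathbb{R},
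\end{equation}
is bounded and solves \eqref{rh-analytic}-\eqref{rh-infty}. It is the only solution, even if \eqref{rh-origin} is weakened to $L(s)=o(1/|s|)$.
\end{thm}

\section{Unique solvability and boundedness on $[0,\infty)$}\label{sec:main}

If $f$ is bounded and measurable, then dominated convergence and the inequality $\frac{1+x}{t+x}\le1+\frac1t$ give
\begin{equation}\label{decay}
Tf\in C[0,\infty),\qquad |(Tf)(x)|\le\frac{M\|f\|_\infty}{1+x}\quad\text{for } x\ge0.
\end{equation}

\begin{lem}\label{lem:weight}
There is an $N\ge1$ such that $w(x)=\min\{N,x^{-1/2}\}$, with $w(0)=N$, satisfies
\begin{equation}\label{key}
\int_0^\infty\frac{|K(t)|\,w(t)}{t+x}\,dt\le q\,w(x),\qquad x\ge0.
\end{equation}
\end{lem}

\noindent
{\bf{Proof. }}
For any $N$ and any $x>0$, the left-hand side is at most
\begin{equation*}
\frac q\pi\int_0^\infty\frac{dt}{\sqrt t\,(t+x)}=q\,x^{-1/2}.
\end{equation*}
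For $x\ge0$ it is also at most its value at $x=0$, namely
\begin{equation*}
N\int_0^\infty\frac{|K(t)|}{t}\min\left\{1,\frac1{N\sqrt t}\right\}dt.
\end{equation*}
The last integral tends to $0$ as $N\to\infty$, by dominated convergence. Choose $N\ge1$ so that it does not exceed $q$. The left-hand side of \eqref{key} is then at most $\min\{qN,\,qx^{-1/2}\}=q\,w(x)$.\hfill\qed\vskip.3cm

We can now prove the main theorem of \cite{WZ}, with uniqueness in a larger class.

\begin{thm}\label{thm:main}
Let $\beta\in(0,1)$ and $\lambda=\pm1$. The series
\begin{equation}\label{series}
f=1+\sum_{k=1}^\infty\lambda^k\,T^k1
\end{equation}
converges uniformly on $[0,\infty)$. Its sum is bounded and continuous, satisfies \eqref{eq} at every $x\ge0$, and has $f-1\in L_2[0,\infty)$. Every solution of \eqref{eq} equals $f$ almost everywhere. In particular, $f$ is the unique solution in $1+L_2[0,\infty)$, and the unique bounded continuous solution.
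\end{thm}

\noindent
{\bf{Proof. }}
{\it Existence.} By \eqref{decay}, $|(T1)(x)|\le M/(1+x)\le Mw(x)$. Applying \eqref{key} repeatedly, we get
\begin{equation}\label{terms}
|T^k1|\le Mq^{k-1}w\le MNq^{k-1},\qquad k=1,2,\ldots.
\end{equation}
The terms of \eqref{series} are continuous by \eqref{decay}, so the series converges uniformly to a bounded continuous function $f$. Also by \eqref{decay}, $T$ may be applied term by term, which gives $f=1+\lambda Tf$ on $[0,\infty)$. Finally, $|f(x)-1|=|(Tf)(x)|\le M\|f\|_\infty/(1+x)$, so $f-1\in L_2[0,\infty)$.

{\it Uniqueness.} Let $g$ be the difference of two solutions, so that $g=\lambda Tg$ almost everywhere, and set
\begin{equation*}
J=\int_0^\infty|K(x)g(x)|\,w(x)\,dx.
\end{equation*}
By \eqref{admissible}, $Kg$ is integrable on $[0,1]$ and $Tg$ is bounded on $[1,\infty)$. Since $K$ is integrable and $w\le N$, it follows that $J<\infty$. Now insert $g=\lambda Tg$ into $J$. Tonelli's theorem and \eqref{key} yield
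\begin{equation*}
J\le\int_0^\infty|K(t)g(t)|\left(\int_0^\infty\frac{|K(x)|\,w(x)}{x+t}\,dx\right)dt\le qJ.
\end{equation*}
Thus $J=0$. Hence $Kg=0$, and therefore $g=\lambda Tg=0$, almost everywhere.\hfill\qed

\section{Connection formula and solution of the RH problem}\label{sec:rh}

To pass to Theorem \ref{thm:rh}, we need the behavior of $u_\beta$ and $v_\beta$ up to the cut. As in \cite{WZ}, it is found by rotating the path of integration.

\begin{lem}\label{lem:cut}
Let $f$ be the function \eqref{series}, extended to $\mathbb{C}\setminus(-\infty,0]$ by \eqref{eq}. Its restrictions to the upper and lower half-planes extend continuously to the closed half-planes, and $|f(z)-1|\le C/(1+|z|)$ there for some constant $C$. Moreover,
\begin{equation}\label{connection}
f(-x-i0)-f(-x+i0)=2\pi i\lambda K(x)f(x),\qquad x>0.
\end{equation}
\end{lem}

\noindent
{\bf{Proof. }}
If $t\ne0$, and either $z=0$ or the angle between $t$ and $z$ is at most $3\pi/4$, then $\sqrt2\,|t+z|\ge\max\{|t|,|z|\}$. Consequently,
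\begin{equation}\label{angle}
\frac1{|t+z|}\le\frac{\sqrt2}{1+|z|}\left(1+\frac1{|t|}\right).
\end{equation}
Using this in \eqref{eq} with $t>0$, we see that $f$ is bounded in the sector $|\arg z|\le\pi/4$. The kernel continues analytically as
\begin{equation*}
K(t)=\frac1{2\pi i}\left[\exp\left(e^{i\phi}t^\beta\right)-\exp\left(e^{-i\phi}t^\beta\right)\right],\qquad\phi=\frac{\pi(1+\beta)}2.
\end{equation*}
Since $\frac\pi2<\phi\pm\frac{\pi\beta}4<\frac{3\pi}2$, in the same sector $K(t)$ is $O(|t|^\beta)$ at the origin and $O(e^{-c|t|^\beta})$ at infinity, for some $c>0$.

Let $\Gamma_\pm$ be the rays $\arg t=\pm\pi/4$, oriented outward. When $\pm\operatorname{Im}z>0$, the pole $t=-z$ does not lie between the positive axis and $\Gamma_\pm$, so Cauchy's theorem gives
\begin{equation}\label{rotated}
f(z)=1+\lambda\int_{\Gamma_\pm}\frac{K(t)f(t)\,dt}{t+z}.
\end{equation}
Inequality \eqref{angle} holds for $t\in\Gamma_\pm$ and all $z$ with $\pm\operatorname{Im}z\ge0$. It gives the stated bound and, by dominated convergence, the continuous extensions. At $z=-x$, the difference of the integrals over $\Gamma_-$ and $\Gamma_+$ is $2\pi i$ times the residue at $t=x$. This is \eqref{connection}.\hfill\qed\vskip.3cm

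\noindent
{\bf{Proof of Theorem \ref{thm:rh}. }}
By Lemma \ref{lem:cut}, the matrix \eqref{L} is analytic off $\mathbb{R}$, has continuous boundary values, and equals $I+O(1/(1+|s|))$. Its columns are $a(s)$ and $b(-s)$, where
\begin{equation*}
a=\begin{pmatrix}L_\beta\\ \sigma U_\beta\end{pmatrix},\qquad b=\begin{pmatrix}\sigma U_\beta\\ L_\beta\end{pmatrix}.
\end{equation*}
For $x>0$, write $\Delta h(x)=h(-x-i0)-h(-x+i0)$. Adding and subtracting the two cases of \eqref{connection} gives $\Delta L_\beta=2\pi iKU_\beta$ and $\Delta U_\beta=2\pi iKL_\beta$, that is,
\begin{equation*}
\Delta a=-\eta\,b,\qquad \Delta b=-\eta\,a.
\end{equation*}
At $s=x$, the first column of $L_+-L_-$ is zero and the second is $\Delta b(x)=-\eta(x)a(x)$. At $s=-x$, the second column is zero and the first is $-\Delta a(x)=\eta(x)b(x)$. This proves \eqref{rh-jump}.

Uniqueness follows by the usual Liouville argument. The jump matrix has determinant $1$, so $\det L$ extends to a bounded entire function, and $\det L\equiv1$. In particular, $L^{-1}$ is bounded. If $\widetilde L$ is another solution, with $\widetilde L(s)=o(1/|s|)$ at the origin, then $\widetilde LL^{-1}$ has no jump, has a removable singularity at $0$, and tends to $I$ at infinity. Hence $\widetilde L=L$.\hfill\qed

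\begin{rem}
Wong and Zhao replace \eqref{rh-origin} by the bound $O(1)$, $O(\ln|s|)$ or $O(|s|^{\beta-1/2})$, according as $\beta>\frac12$, $\beta=\frac12$ or $\beta<\frac12$. Each of these lies between boundedness and $o(1/|s|)$, so Theorem \ref{thm:rh} covers their formulation too.
\end{rem}

\section{Discussion}

The proof in Section \ref{sec:main} uses nothing about $K$ beyond \eqref{qM}. Theorem \ref{thm:main} therefore holds for every measurable, real or complex, function $K$ with $\sup|K|<1/\pi$ and $M<\infty$. Analyticity is needed only for the RH problem.

The proof is also constructive. By \eqref{terms}, stopping the series \eqref{series} at $k=m$ leaves an error of at most $Mq^mw(x)/(1-q)$, for every $x\ge0$ and every $\beta\in(0,1)$.

We have not addressed the Stokes lines studied in \cite[Section 5]{WZ}, or the open problems posed in that paper on the expansion coefficients and the monotonicity of $u_\beta$ and $v_\beta$. Concerning the initial values, we note only that letting $s\to0$ in $\det L(s)=1$ gives $u_\beta(0)\,v_\beta(0)=1$, so it suffices to determine one of them.

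\end{document}
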